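\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Sharp inequalities on Cartan-Hadamard manifolds]{Sharp Hardy-Littlewood-Sobolev and Young inequalities on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hardy-Littlewood-Sobolev inequality for the Riesz energy holds with Lieb's sharp constant on every Cartan-Hadamard manifold, in all dimensions and for all $0<\lambda<n$, once the kernel is normalized by the volume density. A negative upper curvature bound gives the stronger, hyperbolic form of the inequality. No lower curvature bound is needed, and equality occurs only on Euclidean space. We also prove Young's inequality for Gaussian kernels on these manifolds, with the sharp constant of Beckner and Brascamp-Lieb. As applications, we obtain sharp higher order Poincar\'e-Sobolev inequalities on symmetric spaces of complex type and a sharp estimate for the geodesic X-ray transform.
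\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $0<\lambda<n$ and $p=\frac{2n}{2n-\lambda}$. The sharp Hardy-Littlewood-Sobolev inequality of Lieb \cite{lie} states that
\begin{equation}\label{1.1}
\int_{\mathbb{R}^{n}}\int_{\mathbb{R}^{n}}\frac{f(x)f(y)}{|x-y|^{\lambda}}dxdy\leq C_{n,\lambda}\|f\|_{p}^{2},\qquad f\in L^{p}(\mathbb{R}^{n}),
\end{equation}
where
\begin{equation}\label{1.2}
C_{n,\lambda}=\pi^{\lambda/2}\frac{\Gamma(n/2-\lambda/2)}{\Gamma(n-\lambda/2)}\left(\frac{\Gamma(n/2)}{\Gamma(n)}\right)^{-1+\lambda/n}.
\end{equation}
The extremal functions are the multiples of $(t^{2}+|x-a|^{2})^{-(2n-\lambda)/2}$, with $t>0$ and $a\in\mathbb{R}^{n}$. In their work on Hardy-Sobolev-Maz'ya inequalities, G. Lu and Q. Yang (\cite{ly}, Theorem 1.2) found the counterpart of (\ref{1.1}) on the hyperbolic space $\mathbb{H}^{n}$:
\begin{equation}\label{1.3}
\int_{\mathbb{H}^{n}}\int_{\mathbb{H}^{n}}\frac{f(x)f(y)}{\left(2\sinh\frac{\rho(x,y)}{2}\right)^{\lambda}}dV_{x}dV_{y}\leq C_{n,\lambda}\|f\|_{p}^{2}.
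\end{equation}
Here $\rho$ is the geodesic distance, and the inequality is strict unless $f=0$. From (\ref{1.3}) they derived Poincar\'e-Sobolev inequalities of higher order, as well as the sharp three dimensional inequality of Benguria, Frank and Loss \cite{bfl}.

The spaces $\mathbb{R}^{n}$ and $\mathbb{H}^{n}$ are the models for Cartan-Hadamard manifolds, that is, complete simply connected Riemannian manifolds of nonpositive sectional curvature. The Cartan-Hadamard conjecture asserts that the isoperimetric inequality of the model holds on all such manifolds. It was proved in low dimensions (see \cite{kl,cr,cgw}) and, in a recent preprint of OpenAI \cite{oai}, in all dimensions. By symmetrization, it implies the sharp Sobolev inequalities for $\int|\nabla u|^{p}dV$.

Much less is known for kernels built from the distance. Fetecau and Park \cite{fp} and Carrillo, Fetecau and Park \cite{cfp} obtained inequalities of Hardy-Littlewood-Sobolev type by transplanting the Euclidean ones through the exponential map at a pole. Their estimates contain terms which depend on the pole and on a lower curvature bound. The usual proofs of (\ref{1.1}) and (\ref{1.3}) rest on the Riesz rearrangement inequality, on conformal invariance or on spherical harmonics, and none of these is available when the curvature varies.

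We shall show that (\ref{1.1}) and (\ref{1.3}) nevertheless extend to all Cartan-Hadamard manifolds, with the same constant. Throughout the paper $\kappa\geq0$, and $M$ is a Cartan-Hadamard manifold of dimension $n\geq 2$ with sectional curvature at most $-\kappa^{2}$. Functions are real valued. Set $\sn r=\kappa^{-1}\sinh(\kappa r)$ if $\kappa>0$ and $\sn r=r$ if $\kappa=0$. The volume density $\Theta_{\kappa}$ is defined by writing the volume element in polar coordinates about $x$:
\begin{equation}\label{1.4}
dV_{y}=\Theta_{\kappa}(x,y)(\sn r)^{n-1}drd\omega,\qquad y=\exp_{x}(r\omega),\quad|\omega|=1.
\end{equation}
Thus $\Theta_{\kappa}\equiv1$ when the curvature is identically $-\kappa^{2}$. The choice $\kappa=0$ is allowed on every Cartan-Hadamard manifold. Our main result is the following.

\begin{theorem}
Let $0<\lambda<n$ and $p=\frac{2n}{2n-\lambda}$. Every $f\in L^{p}(M)$ satisfies
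\begin{equation}\label{1.5}
\left|\int_{M}\int_{M}\frac{f(x)f(y)}{\left(2\sn\frac{\rho(x,y)}{2}\right)^{\lambda}\Theta_{\kappa}(x,y)^{\lambda/n}}dV_{x}dV_{y}\right|\leq C_{n,\lambda}\|f\|_{p}^{2}.
\end{equation}
The constant $C_{n,\lambda}$ is sharp on each $M$. Equality holds for a nonzero $f$ if and only if $\kappa=0$, $M$ is isometric to $\mathbb{R}^{n}$ and $f$ is an extremal function of (\ref{1.1}).
\end{theorem}

The density cannot be omitted. Without it, take $\kappa=0$, $M=\mathbb{H}^{n}$ and let $f$ be the characteristic function of a ball $B_{R}$. The quotient of the double integral by $\|f\|^{2}_{p}$ is then at least $(2R)^{-\lambda}|B_{R}|^{\lambda/n}$, which is unbounded. The exponent $\lambda/n$ also has a simple meaning. By (\ref{1.4}), the norm of $h(\rho(x,\cdot))\Theta_{0}(x,\cdot)^{-1/r}$ in $L^{r}(M)$ equals that of $h(|\cdot|)$ in $L^{r}(\mathbb{R}^{n})$, and $r=n/\lambda$ is the borderline exponent for the Riesz kernel.

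With this normalization, H\"older's inequality gives Young's inequality on $M$ with constant one. Our second theorem shows that, for Gaussian kernels, the smaller constant of Beckner \cite{be} and Brascamp and Lieb \cite{bl} is valid. Write $A_{p}=(p^{1/p}/p'^{1/p'})^{1/2}$, where $p'=\frac{p}{p-1}$.

\begin{theorem}
Let $p,q,r>1$ with $\frac1p+\frac1q+\frac1r=2$, and let $h(\rho)=e^{-c\rho^{2}}$ with $c>0$. For all $f\in L^{p}(M)$ and $g\in L^{q}(M)$,
\begin{equation}\label{1.6}
\left|\int_{M}\int_{M}\frac{f(x)h(\rho(x,y))g(y)}{\Theta_{0}(x,y)^{1/r}}dV_{x}dV_{y}\right|\leq(A_{p}A_{q}A_{r})^{n}\|f\|_{p}\|g\|_{q}\|h(|\cdot|)\|_{L^{r}(\mathbb{R}^{n})}.
\end{equation}
On each $M$, no smaller constant is valid for all $c>0$.
\end{theorem}

As a first application of Theorem 1.1, we extend the theorem of Benguria, Frank and Loss to spaces of arbitrary rank and operators of higher order. For $0<k<\frac n2$, the best constant in the Sobolev inequality for $(-\Delta)^{k}$ on $\mathbb{R}^{n}$ is
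\[
S_{n,k}=\frac{4^{k}\pi^{n/2}\Gamma(k)}{\Gamma(n/2-k)\,C_{n,n-2k}}.
\]

\begin{theorem}
Let $G$ be a connected complex semisimple Lie group, $K$ a maximal compact subgroup and $M=G/K$. Let $n=\dim M$ and let $\lambda_{0}$ be the bottom of the spectrum of $-\Delta$ on $M$. For every real $k$ with $\frac n4\leq k<\frac n2$ and every $u\in C^{\infty}_{0}(M)$,
\begin{equation}\label{1.7}
\int_{M}u\,(-\Delta-\lambda_{0})^{k}u\,dV\geq S_{n,k}\left(\int_{M}|u|^{\frac{2n}{n-2k}}dV\right)^{\frac{n-2k}{n}}.
\end{equation}
\end{theorem}

For $G=SL(2,\mathbb{C})$ and $k=1$, this is the hyperbolic form of the sharp Hardy-Sobolev-Maz'ya inequality on $\mathbb{R}^{3}_{+}$ proved in \cite{bfl}. For $G=SL(3,\mathbb{C})$ we have $n=8$, and (\ref{1.7}) covers the differential operators of orders four and six.

The second application concerns the X-ray transform $\mathcal{X}f(\ell)=\int_{\mathbb{R}}f(\ell(t))dt$ (see \cite{lrs} for its study on Cartan-Hadamard manifolds). Here $\ell$ ranges over the space $\mathcal{G}$ of oriented unit speed geodesics modulo translation of the parameter. The measure $d\ell$ is such that $dtd\ell$ is the Liouville measure $dV_{x}d\omega$.

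\begin{theorem}
Every $f\in L^{\frac{2n}{n+1}}(M)$ satisfies
\begin{equation}\label{1.8}
\int_{\mathcal{G}}|\mathcal{X}f|^{2}d\ell\leq2C_{n,n-1}\|f\|^{2}_{\frac{2n}{n+1}},
\end{equation}
and the constant is sharp on each $M$.
\end{theorem}

On $\mathbb{R}^{n}$, inequality (\ref{1.8}) is a known consequence of (\ref{1.1}); see Baernstein and Loss \cite{bal}.

The proof of Theorem 1.1 starts from the second variation argument of Frank and Lieb \cite{fl}, which we apply at subcritical exponents as Hang and Wang \cite{hw} do. The test functions are the coordinates of a map from $M$ to the sphere, balanced in the manner of Hersch \cite{her} and Li and Yau \cite{liy}. These maps, and the balancing lemma for compactly supported measures, appear in \cite{oai}, where they give a sharp Sobolev inequality on hypersurfaces. The isoperimetric theorem itself is not used here.

Frank and Lieb conclude by computing the eigenvalues of the kernel, which is impossible on $M$. The new step is an induction from $\lambda-2$ to $\lambda$. The second variation produces a kernel of order $\lambda-2$, and we bound it by interpolating between the inequality of that order and a weighted $L^{2}$ estimate which comes from triangle comparison. The interpolation yields exactly the power $\lambda/n$ of the density and exactly the constant (\ref{1.2}). For Theorem 1.2 the induction is replaced by a differential inequality in the exponent $1/r$. Differentiating in the exponent to obtain an entropy is an idea familiar from the work of Gross \cite{gr}.

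\begin{remark}
Theorem 1.1 concerns the energy of one function. On $\mathbb{R}^{n}$ and $\mathbb{H}^{n}$ the kernel is positive definite, so this is equivalent to the inequality for two functions $f$ and $g$. We do not prove the two-function form on a general $M$, nor Theorem 1.2 for radial kernels other than Gaussians.
\end{remark}

The paper is arranged as follows. Section 2 collects the geometric facts we need, and Section 3 contains the estimates of radial potentials. Theorems 1.1 and 1.2 are proved in Sections 4 and 5. The two applications are derived in Section 6.

\section{Notations and preliminaries}

For the standard comparison theorems used below we refer to \cite{bh,ch}.

\subsection{The model space $\mathbb{M}_{\kappa}$}
We realize the space of constant curvature $-\kappa^{2}$ as
\[
\mathbb{M}_{\kappa}=\{X\in\mathbb{R}^{n}:\kappa|X|<2\},\qquad ds^{2}=\frac{|dX|^{2}}{(1-\kappa^{2}|X|^{2}/4)^{2}}.
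\]
A point at distance $r$ from the origin has Euclidean norm $\tau(r)=\frac2\kappa\tanh\frac{\kappa r}{2}$, with $\tau(r)=r$ if $\kappa=0$. The distance $\rho_{\kappa}$ of $\mathbb{M}_{\kappa}$ satisfies
\begin{equation}\label{2.1}
2\sn\frac{\rho_{\kappa}(X,Y)}{2}=\frac{|X-Y|}{\sqrt{(1-\kappa^{2}|X|^{2}/4)(1-\kappa^{2}|Y|^{2}/4)}}.
\end{equation}

\subsection{Comparison with the model}
The density $\Theta_{\kappa}$ is continuous on $M\times M$ and equals $1$ on the diagonal. It is at least $1$ by G\"unther's theorem, and it is symmetric (\cite{yau}, Lemma 5):
\[
\Theta_{\kappa}(x,y)=\Theta_{\kappa}(y,x)\geq1.
\]
For $z\in M$, identify $T_{z}M$ with $\mathbb{R}^{n}$ by a linear isometry, and define a diffeomorphism $\Psi_{z}:M\to\mathbb{M}_{\kappa}$ by $\Psi_{z}(\exp_{z}(r\omega))=\tau(r)\omega$. The Rauch comparison theorem gives
\begin{equation}\label{2.2}
\rho_{\kappa}(0,\Psi_{z}(x))=\rho(z,x),\qquad\rho_{\kappa}(\Psi_{z}(x),\Psi_{z}(y))\leq\rho(x,y).
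\end{equation}
In particular, taking $\kappa=0$,
\begin{equation}\label{2.3}
|\exp_{z}^{-1}x-\exp_{z}^{-1}y|\leq\rho(x,y).
\end{equation}
By (\ref{1.4}), $\Psi_{z}$ carries the measure $\Theta_{\kappa}(z,y)^{-1}dV_{y}$ to the volume of $\mathbb{M}_{\kappa}$.

\subsection{Maps into the sphere}
For $z\in M$ and $t>0$, write $X=\Psi_{z}(x)$ and set
\[
\xi_{z,t}(x)=\frac{(2tX,\,1-t^{2}|X|^{2})}{1+t^{2}|X|^{2}}\in\mathbb{S}^{n},\qquad
w_{z,t}(x)=\frac{2t(1-\kappa^{2}|X|^{2}/4)}{1+t^{2}|X|^{2}}.
\]
We omit the subscripts when $z$ and $t$ are fixed, and put
\[
\delta(x,y)=2\sn\frac{\rho(x,y)}{2}\cdot\sqrt{w(x)w(y)}.
\]
The map $\xi$ is injective, and $w$ is a positive decreasing function of $\rho(z,\cdot)$. By the distance formula for the stereographic projection, (\ref{2.1}) and (\ref{2.2}),
\begin{equation}\label{2.4}
|\xi(x)-\xi(y)|=2\sn\frac{\rho_{\kappa}(\Psi_{z}(x),\Psi_{z}(y))}{2}\cdot\sqrt{w(x)w(y)}\leq\delta(x,y).
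\end{equation}
When $M=\mathbb{M}_{\kappa}$, equality holds in (\ref{2.4}), and $w^{n}dV$ is the pull-back by $\xi$ of the surface measure of $\mathbb{S}^{n}$.

The next lemma is proved in \cite{oai}, Section 2, for measures of compact support. We need it without this restriction to treat the case of equality.

\begin{lemma}
Let $\nu$ be an absolutely continuous probability measure on $M$. Then $\int_{M}\xi_{z,t}\,d\nu=0$ for some $z\in M$ and $t>0$.
\end{lemma}

\begin{proof}
Write $\xi_{z,t}(x)=(\sin\vartheta\;\omega,\cos\vartheta)$, where $\omega=\omega(x)\in T_{z}M$ is the unit vector pointing to $x$ and $\tan\frac\vartheta2=t\tau(\rho(z,x))$. The integral $\int\cos\vartheta\,d\nu$ is continuous in $(z,t)$ and decreases strictly from $1$ to $-1$ as $t$ runs through $(0,\infty)$. Hence it has a unique zero $t(z)$, which is continuous in $z$. With $t=t(z)$, we must find a zero of the continuous vector field
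\[
Z(z)=\int_{M}\sin\vartheta\;\omega\,d\nu\in T_{z}M.
\]

Fix a ball $B=B(o,R_{0})$ with $\nu(B)\geq\frac{9}{10}$, and let $R=\rho(o,z)\to\infty$. The derivative of $\vartheta$ with respect to $\log\tau$ is $\sin\vartheta$. So the oscillation of $\vartheta$ on $B$ is at most $\log\frac{\tau(R+R_{0})}{\tau(R-R_{0})}$, which tends to $0$. Since $|\int_{B}\cos\vartheta\,d\nu|\leq\frac1{10}$, we get $|\cos\vartheta|\leq\frac19+o(1)$ on $B$. By (\ref{2.3}), $|\omega(x)-\omega(o)|=o(1)$ on $B$. These estimates are uniform in $z$, and therefore
\[
\langle Z(z),\omega(o)\rangle\geq\frac{9}{10}\cdot\frac{\sqrt{80}}{9}-\frac1{10}-o(1)>0.
\]
Thus $Z$ points strictly inward along the boundary of a large ball about $o$. By Brouwer's theorem it vanishes at some point of this ball.
\end{proof}

\subsection{Integrals on the sphere}
For $-\infty<\mu<n$ and $\zeta\in\mathbb{S}^{n}$, set
\[
c_{\mu}=\int_{\mathbb{S}^{n}}|\zeta-\eta|^{-\mu}d\eta=2^{n-\mu}\pi^{n/2}\frac{\Gamma(n/2-\mu/2)}{\Gamma(n-\mu/2)}.
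\]
In particular $c_{0}=|\mathbb{S}^{n}|$. For $0<\lambda<n$ and $p=\frac{2n}{2n-\lambda}$, this formula gives
\begin{equation}\label{2.5}
C_{n,\lambda}=c_{\lambda}|\mathbb{S}^{n}|^{\frac\lambda n-1},\qquad
\frac{c_{\lambda-2}}{c_{\lambda}}=\frac{4(n-\lambda)}{2n-\lambda}=2(2-p).
\end{equation}
We also use Bj\"orck's inequality \cite{bj}: if $0\leq a<2$ and $\sigma$ is a probability measure on $\mathbb{S}^{n}$, then
\begin{equation}\label{2.6}
\iint|\zeta-\eta|^{a}d\sigma(\zeta)d\sigma(\eta)\leq\frac{c_{-a}}{|\mathbb{S}^{n}|}.
\end{equation}
Indeed, the kernel $|\zeta-\eta|^{a}$ is negative semidefinite on measures of total mass zero \cite{sch}. One applies this to the difference between $\sigma$ and the normalized surface measure, whose potential is constant.

\section{Sharp estimates of radial potentials}

\begin{lemma}
Let $k\geq0$ be a Borel function and $\varphi\geq0$ a nonincreasing function on $[0,\infty)$. Let $x,z\in M$ and $\tilde x,\tilde z\in\mathbb{M}_{\kappa}$ satisfy $\rho(x,z)=\rho_{\kappa}(\tilde x,\tilde z)$. Then
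\[
\int_{M}\frac{k(\rho(x,y))\varphi(\rho(z,y))}{\Theta_{\kappa}(x,y)}dV_{y}\leq\int_{\mathbb{M}_{\kappa}}k(\rho_{\kappa}(\tilde x,Y))\varphi(\rho_{\kappa}(\tilde z,Y))dV_{Y}.
\]
\end{lemma}

\begin{proof}
The right side depends only on $\rho_{\kappa}(\tilde x,\tilde z)$, so we may take $\tilde x=0$ and $\tilde z=\Psi_{x}(z)$. Substitute $Y=\Psi_{x}(y)$. Then $dV_{Y}=\Theta_{\kappa}(x,y)^{-1}dV_{y}$. By (\ref{2.2}), $\rho_{\kappa}(\tilde x,Y)=\rho(x,y)$ and $\rho_{\kappa}(\tilde z,Y)\leq\rho(z,y)$. Since $\varphi$ is nonincreasing, the lemma follows.
\end{proof}

\begin{lemma}
Let $-\infty<\mu<n$. For all $x,z\in M$ and $t>0$,
\begin{equation}\label{3.1}
\int_{M}\frac{w(y)^{n}}{\delta(x,y)^{\mu}\Theta_{\kappa}(x,y)}dV_{y}\leq c_{\mu}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\frac{w(y)^{n}}{\delta(x,y)^{\mu}}=w(x)^{-\frac\mu2}\left(2\sn\frac{\rho(x,y)}2\right)^{-\mu}w(y)^{n-\frac\mu2}.
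\]
The first factor depends only on $\rho(z,x)$, and the last is a decreasing function of $\rho(z,y)$. By Lemma 3.1 it suffices to treat $M=\mathbb{M}_{\kappa}$. In that case the substitution $\eta=\xi(y)$ turns the left side of (\ref{3.1}) into the integral of $|\xi(x)-\eta|^{-\mu}$ over a subset of $\mathbb{S}^{n}$.
\end{proof}

\begin{lemma}
Let $A>0$ and $B\geq0$. For all $x,z\in M$,
\begin{equation}\label{3.2}
\int_{M}\frac{e^{-\frac A2\rho(x,y)^{2}-\frac B2\rho(z,y)^{2}}}{\Theta_{0}(x,y)}dV_{y}\leq\left(\frac{2\pi}{A+B}\right)^{\frac n2}e^{-\frac{AB}{2(A+B)}\rho(z,x)^{2}}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma 3.1 with $\kappa=0$ and evaluate the Gaussian integral on $\mathbb{R}^{n}$.
\end{proof}

\section{Proof of Theorem 1.1}

Denote by $K_{\lambda}(x,y)$ the kernel in (\ref{1.5}), and set
\[
I_{\lambda}(f)=\iint f(x)f(y)K_{\lambda}(x,y)dV_{x}dV_{y},
\]
\[
E_{\lambda}(f;z,t)=\frac12\iint f(x)f(y)K_{\lambda}(x,y)|\xi_{z,t}(x)-\xi_{z,t}(y)|^{2}dV_{x}dV_{y}.
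\]
We bound $E_{\lambda}$ from above for all $f$, and from below for maximizers. The upper bound is the key step.

\begin{lemma}
Let $0<\lambda<n$ and $p=\frac{2n}{2n-\lambda}$. If $\lambda>2$, assume that (\ref{1.5}) holds on $M$ with $\lambda-2$ in place of $\lambda$. Then for all $z\in M$, $t>0$ and nonnegative $f\in L^{p}(M)$,
\begin{equation}\label{4.1}
E_{\lambda}(f;z,t)\leq(2-p)C_{n,\lambda}\|f\|_{p}^{2}.
\end{equation}
If equality holds and $f>0$ almost everywhere, then $\Psi_{z}$ is an isometry.
\end{lemma}

\begin{proof}
We may assume $\|f\|_{p}=1$. Put $m=f^{p}$ and $d\nu=m\,dV$. Define, almost everywhere with respect to $\nu\otimes\nu$,
\[
R(x,y)=\frac{(w(x)w(y))^{n/2}}{\sqrt{m(x)m(y)}\;\Theta_{\kappa}(x,y)}.
\]
For $0<\mu<n$ the powers of $w$ cancel in the product $R^{\mu/n}\delta^{-\mu}$, and
\begin{equation}\label{4.2}
R^{\frac\mu n}\delta^{-\mu}\,d\nu d\nu=(m(x)m(y))^{1-\frac{\mu}{2n}}K_{\mu}(x,y)\,dV_{x}dV_{y}.
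\end{equation}
Write $\chi(x,y)=|\xi(x)-\xi(y)|$, so that $\chi\leq\delta$ by (\ref{2.4}). In view of (\ref{4.2}) and (\ref{2.5}), inequality (\ref{4.1}) is the same as
\begin{equation}\label{4.3}
\iint R^{\frac\lambda n}\delta^{-\lambda}\chi^{2}\,d\nu d\nu\leq c_{\lambda-2}|\mathbb{S}^{n}|^{\frac\lambda n-1}.
\end{equation}
We have
\[
\sqrt{m(x)m(y)}\,(w(x)w(y))^{n/2}\leq\frac12\left(m(x)w(y)^{n}+m(y)w(x)^{n}\right).
\]
Since $\delta$ and $\Theta_{\kappa}$ are symmetric, Lemma 3.2 with $\mu=\lambda-2$ gives
\begin{equation}\label{4.4}
\iint R\,\delta^{2-\lambda}d\nu d\nu\leq\int_{M}m(x)\int_{M}\frac{w(y)^{n}}{\delta(x,y)^{\lambda-2}\Theta_{\kappa}(x,y)}dV_{y}dV_{x}\leq c_{\lambda-2}.
\end{equation}

Suppose first that $0<\lambda\leq2$. By $\chi\leq\delta$ and H\"older's inequality,
\begin{equation}\label{4.5}
\begin{split}
\iint R^{\frac\lambda n}\delta^{-\lambda}\chi^{2}d\nu d\nu
&\leq\iint R^{\frac\lambda n}\chi^{2-\lambda}d\nu d\nu\\
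&\leq\left(\iint R\,\chi^{2-\lambda}d\nu d\nu\right)^{\frac\lambda n}\left(\iint\chi^{2-\lambda}d\nu d\nu\right)^{1-\frac\lambda n}.
\end{split}
\end{equation}
The first integral in the last line is at most $c_{\lambda-2}$, by $\chi^{2-\lambda}\leq\delta^{2-\lambda}$ and (\ref{4.4}). The second is at most $c_{\lambda-2}/|\mathbb{S}^{n}|$, by (\ref{2.6}) applied to the image of $\nu$ under $\xi$. This gives (\ref{4.3}).

Suppose next that $\lambda>2$, and let $\theta=\frac{2}{n-\lambda+2}\in(0,1)$. Then
\[
\frac\lambda n=\theta+(1-\theta)\frac{\lambda-2}{n},\qquad(1-\theta)\left(\frac{\lambda-2}{n}-1\right)=\frac\lambda n-1.
\]
By $\chi\leq\delta$ and H\"older's inequality,
\begin{equation}\label{4.6}
\begin{split}
\iint R^{\frac\lambda n}\delta^{-\lambda}\chi^{2}d\nu d\nu
&\leq\iint R^{\frac\lambda n}\delta^{2-\lambda}d\nu d\nu\\
&\leq\left(\iint R\,\delta^{2-\lambda}d\nu d\nu\right)^{\theta}\left(\iint R^{\frac{\lambda-2}n}\delta^{2-\lambda}d\nu d\nu\right)^{1-\theta}.
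\end{split}
\end{equation}
By (\ref{4.2}), the last integral is $I_{\lambda-2}(g)$ with $g=m^{1-\frac{\lambda-2}{2n}}$. This function has norm one in $L^{\frac{2n}{2n-\lambda+2}}(M)$. Our assumption and (\ref{2.5}) therefore bound the integral by $c_{\lambda-2}|\mathbb{S}^{n}|^{\frac{\lambda-2}{n}-1}$. Together with (\ref{4.4}), this gives (\ref{4.3}).

Finally, suppose that $f>0$ almost everywhere and equality holds in (\ref{4.1}). Then the first inequality in (\ref{4.5}), or in (\ref{4.6}), is an equality between finite integrals. Since $\chi>0$ off the diagonal, $\chi=\delta$ almost everywhere, and hence everywhere by continuity. By (\ref{2.4}), $\Psi_{z}$ preserves all distances.
\end{proof}

\begin{lemma}
Let $D\subset M$ be measurable and $1<q<2$. Suppose that
\[
\Lambda=\sup\{I_{\lambda}(f):f\geq0,\ f=0\text{ outside }D,\ \|f\|_{q}=1\}
\]
is finite and is attained at $f$. Then $(2-q)\Lambda\leq E_{\lambda}(f;z,t)$ for some $z\in M$ and $t>0$.
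\end{lemma}

\begin{proof}
Put $d\nu=f^{q}dV$, and let $\varphi$ be bounded with $\int\varphi\,d\nu=0$. As $\varepsilon\to0$,
\[
\|f(1\pm\varepsilon\varphi)\|_{q}^{2}=1+(q-1)\varepsilon^{2}\int\varphi^{2}d\nu+O(\varepsilon^{3}).
\]
Adding the two inequalities $I_{\lambda}(f(1\pm\varepsilon\varphi))\leq\Lambda\|f(1\pm\varepsilon\varphi)\|_{q}^{2}$ and comparing the terms in $\varepsilon^{2}$, we find
\[
I_{\lambda}(f\varphi)\leq(q-1)\Lambda\int\varphi^{2}d\nu.
\]
Choose $z$ and $t$ by Lemma 2.1, take for $\varphi$ the $n+1$ coordinates of $\xi=\xi_{z,t}$, and sum. Since $|\xi|=1$ and $\xi(x)\cdot\xi(y)=1-\frac12|\xi(x)-\xi(y)|^{2}$, the result is $\Lambda-E_{\lambda}(f;z,t)\leq(q-1)\Lambda$.
\end{proof}

\medskip

\noindent\textbf{Proof of Theorem 1.1.}
We prove (\ref{1.5}) for $\lambda\in(2j,2j+2]\cap(0,n)$ by induction on $j\geq0$. At each stage the assumption of Lemma 4.1 is satisfied.

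Let $D$ be a closed geodesic ball and $p<q<2$, so that $1<q'/2<n/\lambda$. By H\"older's inequality, a symmetric kernel $k$ defines an operator from $L^{q}(D)$ to $L^{q'}(D)$ of norm at most $\sup_{x\in D}\|k(x,\cdot)\|_{L^{q'/2}(D)}$. Since $K_{\lambda}\leq\rho^{-\lambda}$, the operator with kernel $K_{\lambda}$ is the norm limit, as $N\to\infty$, of the operators with the continuous kernels $\min(K_{\lambda},N)$. It is therefore compact. Hence the supremum $\Lambda=\Lambda_{q}$ in Lemma 4.2 is finite and is attained at some $f_{q}$. By Lemmas 4.2 and 4.1,
\[
(2-q)\Lambda_{q}\leq(2-p)C_{n,\lambda}\|f_{q}\|_{p}^{2}\leq(2-p)C_{n,\lambda}|D|^{\frac2p-\frac2q}.
\]
Thus every bounded $f\geq0$ supported in $D$ satisfies
\[
I_{\lambda}(f)\leq\frac{2-p}{2-q}\,|D|^{\frac2p-\frac2q}\,C_{n,\lambda}\|f\|_{q}^{2}.
\]
Letting $q\downarrow p$ gives (\ref{1.5}) for such $f$. Monotone convergence and the bound $|I_{\lambda}(f)|\leq I_{\lambda}(|f|)$ give it for all $f\in L^{p}(M)$. This closes the induction.

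To see that the constant is sharp, fix $z\in M$ and a continuous $F\geq0$ with compact support in $T_{z}M$. Set $f_{\varepsilon}(\exp_{z}v)=\varepsilon^{-n/p}F(v/\varepsilon)$. As $\varepsilon\to0$, we have $\|f_{\varepsilon}\|_{p}\to\|F\|_{p}$ and
\[
\varepsilon^{\lambda}K_{\lambda}(\exp_{z}\varepsilon v,\exp_{z}\varepsilon v')\to|v-v'|^{-\lambda}.
\]
By Fatou's lemma, any constant valid in (\ref{1.5}) is valid in (\ref{1.1}).

Finally, let equality hold in (\ref{1.5}) for a nonzero function. It then holds for its absolute value $f$, which we normalize by $\|f\|_{p}=1$. The first variation in nonnegative directions gives
\[
C_{n,\lambda}f(x)^{p-1}\geq\int_{M}K_{\lambda}(x,y)f(y)dV_{y}>0\quad\text{almost everywhere}.
\]
Lemma 4.2, with $D=M$ and $q=p$, shows that equality holds in (\ref{4.1}) for some $z$ and $t$. By Lemma 4.1, $M$ is isometric to $\mathbb{M}_{\kappa}$, so $\Theta_{\kappa}\equiv1$. If $\kappa>0$, rescaling the metric turns (\ref{1.5}) into (\ref{1.3}), which is strict by \cite{ly}. Hence $\kappa=0$ and (\ref{1.5}) is (\ref{1.1}). The converse is Lieb's theorem. \qed

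\section{Proof of Theorem 1.2}

In this section $\Theta=\Theta_{0}$. Put $\gamma=1/r$, $a=r/p'$ and $b=r/q'$. Then
\begin{equation}\label{5.1}
a+b=1,\qquad\frac1p=1-\gamma a,\qquad\frac1q=1-\gamma b.
\end{equation}
From now on $a$ and $b$ are fixed, $\gamma$ varies in $(0,1)$, and $p,q,r$ are the corresponding functions of $\gamma$. After rescaling the metric we may take $c=\gamma/2$. The kernel in (\ref{1.6}) is then $N^{\gamma}$, where
\[
N(x,y)=e^{-\rho(x,y)^{2}/2}\,\Theta(x,y)^{-1}.
\]
Fix a closed geodesic ball $D$ and define
\begin{equation}\label{5.2}
L(\gamma)=\sup\;\log\int_{D}\int_{D}m_{1}(x)^{1-\gamma a}m_{2}(y)^{1-\gamma b}N(x,y)^{\gamma}dV_{x}dV_{y},
\end{equation}
where the supremum is over probability densities $m_{1}=f^{p}$ and $m_{2}=g^{q}$ on $D$. Since $\|h(|\cdot|)\|_{r}=(2\pi)^{n\gamma/2}$, we have to compare $L$ with
\[
\begin{split}
L_{0}(\gamma)&=\log\left((A_{p}A_{q}A_{r})^{n}(2\pi)^{\frac{n\gamma}2}\right)\\
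&=\frac n2\left[\gamma\log(2\pi a^{a}b^{b})+\frac{\log p}{p}+\frac{\log q}{q}+(1-\gamma)\log(1-\gamma)\right].
\end{split}
\]
Note that $L_{0}(\gamma)\to0$ as $\gamma\to0$. Differentiation gives
\[
L_{0}'=\frac n2\left[\log(2\pi a^{a}b^{b})-a\log p-b\log q-\log(1-\gamma)\right],
\]
and hence
\begin{equation}\label{5.3}
(1-\gamma)L_{0}'+L_{0}=\frac n2\left[b\log(2\pi bp)+a\log(2\pi aq)\right].
\end{equation}

\begin{lemma}
The function $L$ is convex on $(0,1)$, and $L(\gamma)\leq\frac{n\gamma}{2}\log(2\pi)$.
\end{lemma}

\begin{proof}
The integrand in (\ref{5.2}) is $(m_{1}m_{2})^{1-\gamma}(m_{1}^{b}m_{2}^{a}N)^{\gamma}$. By H\"older's inequality, the logarithm of its integral is convex in $\gamma$ and is at most $\gamma\log\iint m_{1}^{b}m_{2}^{a}N$. Now $m_{1}^{b}m_{2}^{a}\leq bm_{1}(x)+am_{2}(y)$, and by (\ref{1.4}) the integral of $N$ over $M$ in either variable is $(2\pi)^{n/2}$.
\end{proof}

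\begin{lemma}
At every point where $L$ is differentiable,
\begin{equation}\label{5.4}
(1-\gamma)L'+L\leq(1-\gamma)L_{0}'+L_{0}.
\end{equation}
\end{lemma}

\begin{proof}
The kernel $N^{\gamma}$ is continuous and positive on $D\times D$, so it defines a compact operator $T:L^{q}(D)\to L^{p'}(D)$. Hence the supremum (\ref{5.2}) is attained. A maximizing pair satisfies $Tg=e^{L}f^{p-1}$ and $Tf=e^{L}g^{q-1}$. In particular $f$ and $g$ are continuous and positive on $D$, and
\[
P(x,y)=e^{-L}f(x)N(x,y)^{\gamma}g(y)
\]
is a probability density on $D\times D$ with marginals $m_{1}$ and $m_{2}$. We write $\mathbb{E}$ for integration against $P$.

Keep $m_{1}$ and $m_{2}$ fixed and vary $\gamma$. The logarithm in (\ref{5.2}) then touches $L$ from below at the given point, so $L'=\mathbb{E}\log(m_{1}^{-a}m_{2}^{-b}N)$. Since $P=e^{-L}m_{1}m_{2}(m_{1}^{-a}m_{2}^{-b}N)^{\gamma}$, it follows that
\begin{equation}\label{5.5}
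(1-\gamma)L'+L=\mathbb{E}\log\frac{m_{1}^{b}m_{2}^{a}N}{P}
=b\,\mathbb{E}\log\frac{m_{1}}{\Theta P}+a\,\mathbb{E}\log\frac{m_{2}}{\Theta P}-\frac v2,
\end{equation}
where $v=\mathbb{E}\rho(x,y)^{2}$.

Let $z\in M$ minimize $\int\rho(z,x)^{2}m_{1}(x)dV_{x}$, and set
\[
X=\exp_{z}^{-1}x,\quad Y=\exp_{z}^{-1}y,\quad v_{1}=\mathbb{E}|X|^{2},\quad v_{2}=\mathbb{E}|Y|^{2}.
\]
The choice of $z$ gives $\mathbb{E}X=0$. We claim that
\begin{equation}\label{5.6}
v\geq(1-\gamma bp)v_{1}+(1-\gamma aq)v_{2}.
\end{equation}
Let $\varphi(x)$ and $\psi(y)$ be bounded with $\mathbb{E}\varphi=\mathbb{E}\psi=0$. The maximality of $(f,g)$ gives, for small $\varepsilon$,
\[
1+\varepsilon^{2}\,\mathbb{E}(\varphi\psi)\leq\|f(1+\varepsilon\varphi)\|_{p}\|g(1+\varepsilon\psi)\|_{q}.
\]
Comparing the terms in $\varepsilon^{2}$ and using (\ref{5.1}), we get
\[
2\mathbb{E}(\varphi\psi)\leq(p-1)\mathbb{E}\varphi^{2}+(q-1)\mathbb{E}\psi^{2}=\gamma ap\,\mathbb{E}\varphi^{2}+\gamma bq\,\mathbb{E}\psi^{2}.
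\]
Take $\varphi=\sqrt{b/a}\,X_{i}$ and $\psi=\sqrt{a/b}\,(Y_{i}-\mathbb{E}Y_{i})$, and sum over $i$. Since $\mathbb{E}X=0$ and $\mathbb{E}|Y-\mathbb{E}Y|^{2}\leq v_{2}$, we obtain
\[
2\mathbb{E}(X\cdot Y)\leq\gamma bp\,v_{1}+\gamma aq\,v_{2}.
\]
By (\ref{2.3}), $v\geq\mathbb{E}|X-Y|^{2}=v_{1}+v_{2}-2\mathbb{E}(X\cdot Y)$. This proves (\ref{5.6}).

Next apply Lemma 3.3 with $A=\gamma$ and $B=(1-\gamma)/b$. For these values $A+B=\frac1{bp}$ and $\frac{AB}{A+B}=\gamma(1-\gamma)p$. The lemma shows that
\[
Q(x,y)=\frac{m_{1}(x)}{\Theta(x,y)}\exp\left(-\frac\gamma2\rho(x,y)^{2}-\frac{1-\gamma}{2b}|Y|^{2}+\frac{\gamma(1-\gamma)p}{2}|X|^{2}\right)
\]
has integral at most $(2\pi bp)^{n/2}$ over $D\times D$. By Jensen's inequality, $\mathbb{E}\log(Q/P)\leq\frac n2\log(2\pi bp)$. In other words,
\[
\mathbb{E}\log\frac{m_{1}}{\Theta P}\leq\frac n2\log(2\pi bp)+\frac\gamma2v+\frac{1-\gamma}{2}\left(\frac{v_{2}}b-\gamma pv_{1}\right).
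\]
Exchanging the roles of $x$ and $y$ gives
\[
\mathbb{E}\log\frac{m_{2}}{\Theta P}\leq\frac n2\log(2\pi aq)+\frac\gamma2v+\frac{1-\gamma}{2}\left(\frac{v_{1}}a-\gamma qv_{2}\right).
\]
Insert these two bounds in (\ref{5.5}) and use (\ref{5.3}). The result is
\[
(1-\gamma)L'+L\leq(1-\gamma)L_{0}'+L_{0}+\frac{1-\gamma}{2}\left[(1-\gamma bp)v_{1}+(1-\gamma aq)v_{2}-v\right].
\]
The last bracket is nonpositive by (\ref{5.6}).
\end{proof}

\medskip

\noindent\textbf{Proof of Theorem 1.2.}
By Lemma 5.1, the function $\Phi=(L-L_{0})/(1-\gamma)$ is locally Lipschitz on $(0,1)$, and $\limsup_{\gamma\to0}\Phi(\gamma)\leq0$. By Lemma 5.2,
\[
\Phi'=\frac{(1-\gamma)(L-L_{0})'+(L-L_{0})}{(1-\gamma)^{2}}\leq0\quad\text{almost everywhere}.
\]
Hence $L\leq L_{0}$ on $(0,1)$. This is (\ref{1.6}) for nonnegative $f$ and $g$ supported in $D$. The general case follows by letting $D$ exhaust $M$ and taking absolute values.

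For the sharpness, take $c=\varepsilon^{-2}$ and concentrate $f$ and $g$ at scale $\varepsilon$ about a point, as in Section 4. Any constant valid on $M$ for all $c$ is then valid on $\mathbb{R}^{n}$ with $h(|x|)=e^{-|x|^{2}}$. There the constant $(A_{p}A_{q}A_{r})^{n}$ is attained by Gaussians \cite{be,bl}. \qed

\section{Proofs of Theorem 1.3 and Theorem 1.4}

\noindent\textbf{Proof of Theorem 1.3.}
The space $M=G/K$ is a Cartan-Hadamard manifold. Set $\mathcal{L}=-\Delta-\lambda_{0}\geq0$. Since $G$ is complex, Gangolli's formula \cite{ga} says that $e^{-t\mathcal{L}}$ has the kernel
\[
(4\pi t)^{-\frac n2}e^{-\frac{\rho(x,y)^{2}}{4t}}\,\Theta_{0}(x,y)^{-\frac12}.
\]
Multiplying by $t^{k-1}/\Gamma(k)$ and integrating over $t>0$, we find that $\mathcal{L}^{-k}$ has the kernel
\[
\frac{\Gamma(n/2-k)}{4^{k}\pi^{n/2}\Gamma(k)}\,\rho(x,y)^{2k-n}\,\Theta_{0}(x,y)^{-\frac12}.
\]
Let $\lambda=n-2k$. The condition $k\geq\frac n4$ means that $\frac\lambda n\leq\frac12$, so $\Theta_{0}^{-1/2}\leq\Theta_{0}^{-\lambda/n}$. By the spectral theorem and Theorem 1.1 with $\kappa=0$, every continuous $f$ with compact support lies in the domain of $\mathcal{L}^{-k/2}$, and
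\[
\|\mathcal{L}^{-k/2}f\|_{2}^{2}\leq S_{n,k}^{-1}\|f\|^{2}_{\frac{2n}{n+2k}}.
\]
Put $q=\frac{2n}{n-2k}$ and $f=|u|^{q-2}u$. The Cauchy-Schwarz inequality gives
\[
\|u\|_{q}^{2q}=\left(\int_{M}uf\,dV\right)^{2}\leq\|\mathcal{L}^{k/2}u\|_{2}^{2}\,\|\mathcal{L}^{-k/2}f\|_{2}^{2}\leq S_{n,k}^{-1}\|\mathcal{L}^{k/2}u\|_{2}^{2}\,\|u\|_{q}^{2q-2},
\]
which is (\ref{1.7}). \qed

\medskip

\noindent\textbf{Proof of Theorem 1.4.}
We may assume $f\geq0$. By the definition of $d\ell$ and by (\ref{1.4}),
\[
\begin{split}
\int_{\mathcal{G}}(\mathcal{X}f)^{2}d\ell
&=\int_{M}f(x)\int_{|\omega|=1}\int_{-\infty}^{\infty}f(\exp_{x}t\omega)\,dtd\omega dV_{x}\\
&=2\int_{M}\int_{M}\frac{f(x)f(y)}{\rho(x,y)^{n-1}\Theta_{0}(x,y)}dV_{x}dV_{y}.
\end{split}
\]
Since $\Theta_{0}^{-1}\leq\Theta_{0}^{-(n-1)/n}$, inequality (\ref{1.8}) follows from Theorem 1.1 with $\kappa=0$ and $\lambda=n-1$. The functions $f_{\varepsilon}$ of Section 4 show that the constant is sharp, because $\Theta_{0}=1$ on the diagonal. \qed

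\end{document}
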